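\documentclass[12pt,twoside]{article}
\title{The primitive derivation and the Waldschmidt constant of the Klein arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pf}{\noindent{\bf Proof.}\\}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\maketitle

\begin{abstract}
We prove that the $49$ singular points of Klein's arrangement of $21$ lines
have Waldschmidt constant $13/2$, as conjectured by Bauer, Di Rocco,
Harbourne, Huizenga, Seceleanu and Szemberg, and that no curve attains this
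value. The required nef divisor is constructed by measuring the primitive
vector field in a flat Hermitian metric.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V=\C^3$ and let $W\subset\mathrm{U}(V)$ be a finite irreducible
reflection group whose reflections form one conjugacy class. Thus $W$ is
$A_3$, $G(r,r,3)$ with $r\geq3$, $H_3$, $G_{24}$ or $G_{27}$, and its
reflections have order two. Denote its degrees by $d_1\leq d_2\leq d_3=h$.
The set $\A$ of mirrors is an arrangement of lines in $\PP^2=\PP(V)$, called
the Klein arrangement for $G_{24}$ and the Wiman arrangement for $G_{27}$.
Let $Z$ be the set of intersection points, $I$ its homogeneous ideal, and
$I^{(n)}$ the ideal generated by the forms vanishing to order at least $n$ at
every point of $Z$. The Waldschmidt constant of $I$ is
\begin{equation}\label{eq:wald}
\widehat\alpha(I):=\inf\left\{\frac{\deg F}{n}\ \Big|\ n\geq1,\
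0\neq F\in I^{(n)}\mbox{ homogeneous}\right\}.
\end{equation}

In \cite{bdh}, Bauer, Di Rocco, Harbourne, Huizenga, Seceleanu and Szemberg
showed that $\widehat\alpha(I)=27/2$ for the Wiman arrangement. For the Klein
arrangement they obtained
\[
661/102\leq\widehat\alpha(I)\leq13/2,
\]
which are the best bounds known to us. They conjectured that the upper bound
is the true value, and that the class
\begin{equation}\label{eq:klein}
28L-2\E^{(4)}-5\E^{(3)}
\end{equation}
on the blow-up of $Z$ is nef. Here $L$ is the class of a line, and $\E^{(4)}$
and $\E^{(3)}$ are the sums of the exceptional curves over the $21$ quadruple
and the $28$ triple points. We prove this conjecture by an argument that
treats all the groups above together.

\begin{Thm}\label{thm:main}
We have $\widehat\alpha(I)=(h-d_1+3)/2$. For the Klein arrangement,
$\widehat\alpha(I)=13/2$ and the class {\normalfont(\ref{eq:klein})} is nef.
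\hfill$\square$
\end{Thm}
The nef divisor is constructed in Theorem \ref{thm:nef}.

The new value in Theorem \ref{thm:main} is that for $G_{24}$. The values for
$G(r,r,3)$, $G_{27}$ and $H_3$ are due to \cite{dhn}, \cite{bdh} and
\cite{cal}, and the case $A_3$ is elementary. For the Wiman arrangement,
nefness was proved in \cite{bdh} by exhibiting an effective multiple of the
relevant class. Our second result shows that no such proof exists for the
Klein arrangement.

\begin{Thm}\label{thm:strict}
No positive multiple of the class {\normalfont(\ref{eq:klein})} is effective.
\hfill$\square$
\end{Thm}
It follows that the infimum (\ref{eq:wald}) is not attained and that the
symbolic Rees algebra is not Noetherian. We also obtain the asymptotic
resurgence (\S\ref{sec:cons}).

The idea comes from M. Yoshinaga's work on multi-Coxeter arrangements
\cite{yos}. He uses the transversality of K. Saito's primitive vector field
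$D$ to the mirrors to show that $\eta\mapsto\nabla_\eta\nabla_D^{-k}E$, where
$E$ is the Euler field, raises degrees by $kh$ and contact orders by $2k$.
This map defines a flat connection which still makes sense when $k$ is
replaced by a real number $\gamma$ (Remark \ref{rem:yos}). For
$0<\gamma<(d_1-1)/h$ the connection preserves a positive definite metric. The
logarithm of the length of $D$ is then plurisubharmonic, and the fractional
shifts $\gamma h$ and $2\gamma$ give it the degree and the singularities that
we need.

The study of invariant Hermitian forms for these connections, by following
the signature as the parameter moves, is taken from Couwenberg, Heckman and
Looijenga \cite{chl}, who mainly consider the opposite sign of the parameter.
For the relation between flat sections and invariant polynomials see also
\cite{fv}. We prove the statements of this kind that we use.

\section{The primitive derivation and the Dunkl connection}\label{sec:prim}

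This section collects the notation and the known facts needed later.

For $H\in\A$ let $s_H$ be the reflection and $\alpha_H$ a defining linear
form. Put $N=|\A|$. Let $V^\circ$ be the complement of the mirrors, and
$H^\circ$ the set of points of $H$ lying on no other mirror. For $p\in Z$ let
$X_p\subset V$ be the corresponding line, $m_p$ the number of mirrors through
it, $W_p$ the group generated by their reflections, and $\pi_p$ the
orthogonal projection onto $X_p^\perp$. The following data are classical
\cite{ot}.
\[
\begin{array}{c|c|c|l}
W&d_1,d_2,h&N&\mbox{points of }Z\\ \hline
A_3&2,3,4&6&3\mbox{ double},\ 4\mbox{ triple}\\
G(r,r,3)&3,r,2r&3r&r^2\mbox{ triple},\ 3\mbox{ more of multiplicity }r\\
H_3&2,6,10&15&15\mbox{ double},\ 10\mbox{ triple},\ 6\mbox{ quintuple}\\
G_{24}&4,6,14&21&28\mbox{ triple},\ 21\mbox{ quadruple}\\
G_{27}&6,12,30&45&120\mbox{ triple},\ 45\mbox{ quadruple},\ 36\mbox{ quintuple}
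\end{array}
\]
Put $e:=d_1+d_2-2$ and $\gamma_0:=(d_1-1)/h$. In every row,
\begin{equation}\label{eq:num}
\begin{gathered}
N=\tfrac32h,\qquad e=\tfrac12h+1,\qquad m_p\gamma_0\leq1,\\
\sum_{p\in Z}m_p=Ne,\qquad |Z|=e^2-(d_1-1)(d_2-1).
\end{gathered}
\end{equation}
Since $W$ is transitive on $\A$, each mirror contains $e$ points of $Z$, and
\begin{equation}\label{eq:line}
\sum_{p\in H}m_p=N-1+e=2h.
\end{equation}
If $m_p\geq3$, then $W_p$ is irreducible on $X_p^\perp$. If $m_p=2$, the two
mirrors are perpendicular. Schur's lemma and a comparison of traces give
\begin{equation}\label{eq:sum}
\sum_{H\in\A}(1-s_H)=h\cdot\mathrm{id},\qquad
\sum_{H\supset X_p}(1-s_H)=m_p\pi_p.
\end{equation}

Let $P_1,P_2,P_3$ be basic invariants with $\deg P_i=d_i$. Their Jacobian $Q$
is a non-zero multiple of $\prod_H\alpha_H$. By Solomon's theorem \cite{sol},
the invariant polynomial $1$-forms are generated over $\C[V]^W$ by the
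$dP_i$. The primitive vector field is $D=\partial/\partial P_3$ \cite{sai}.
We work with its numerator
\[
\xi:=QD,\qquad \xi f=\frac{\partial(P_1,P_2,f)}{\partial(x_1,x_2,x_3)}.
\]
We regard vector fields as maps to $V$, and the degree of a vector field or a
differential form means the degree of its coefficients. Thus $\xi$ is
polynomial of degree $e$. It has no zeros on $V^\circ$, because $\xi P_3=Q$.
The first part of the next lemma is the transversality used in
\cite[Lemma 4, Remark 5]{yos}.

\begin{Lemma}\label{lem:xi}
{\normalfont(1)} The restriction $\xi|_H$ takes values in $H^\perp$. It has
simple zeros at the $e$ points of $Z$ on $H$, and no zeros on $H^\circ$.

\noindent{\normalfont(2)} For $0\neq x\in X_p$ and $v\in X_p^\perp$ we have
$\xi(x+v)=Jv+O(|v|^2)$, where $J$ is a non-zero endomorphism of $X_p^\perp$
anticommuting with $s_H$ for all $H\supset X_p$. If $m_p\geq3$, then $J$ is
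invertible.
\end{Lemma}
\pf
We have $\xi(s_Hx)=-s_H\xi(x)$. Hence $\xi(x)\in H^\perp$ for $x\in H$, and
$\xi$ vanishes on every $X_p$. If $\xi$ vanished on one mirror, it would
vanish on all of them and be divisible by $Q$, although $e<N$. So $\xi|_H$ is
given by a non-zero binary form of degree $e$ with $e$ distinct zeros. This
proves (1), and shows that the linear term $J$ is non-zero.

The $X_p$-component of $Jv$ vanishes on the $m_p\geq2$ lines
$H\cap X_p^\perp$, so it is zero. The relation $Js_H=-s_HJ$ follows from the
one for $\xi$. It makes $\ker J$ stable under $W_p$, which gives the last
assertion.
\epf

Let $\nabla$ be the trivial connection and $E=\sum x_i\partial/\partial x_i$.

\begin{Def}\label{def:conn}
For $\gamma\in\C$ and vector fields $\delta,\eta$ on $V^\circ$, put
\[
\nabla^\gamma_\delta\eta:=\nabla_\delta\eta+
\gamma\sum_{H\in\A}\frac{\delta\alpha_H}{\alpha_H}\,(1-s_H)\eta.
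\]
\end{Def}
This is the Dunkl connection. It is $W$-equivariant and flat
\cite{bmr,chl}. By (\ref{eq:sum}), $\nabla^\gamma_E=\nabla_E+\gamma h$. Hence
flat vector fields are homogeneous of degree $-\gamma h$, and flat $1$-forms
are homogeneous of degree $\gamma h$.

\begin{Rem}\label{rem:yos}\normalfont
Let $\zeta=\nabla_D^{-k}E$ be the universal vector field of \cite{yos} (see
\cite{hmrs} for complex groups), and let $K$ be its Jacobian matrix. Then
$\zeta$ is invariant, $\alpha_H^{2k+1}$ divides $\zeta\alpha_H$, and $\det K$
is a non-zero multiple of $Q^{2k}$. In coordinates adapted to
$H^\perp\oplus H$ we therefore have $K=\mathrm{diag}(\alpha_H^{2k},1,1)K'$,
with $K'$ invertible and block diagonal along $H^\circ$. So
$K^{-1}dK-k\sum(1-s_H)d\alpha_H/\alpha_H$ has no poles. It has degree $-1$
and hence vanishes. Thus $\nabla^k$ is the pull-back of $\nabla$ by
Yoshinaga's map $\eta\mapsto\nabla_\eta\zeta$.
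\end{Rem}

We recall the local normal form of a logarithmic connection.

\begin{Thm}\label{thm:frame}{\normalfont\cite{yt}}
Suppose that a flat connection on a trivial bundle has the form
$d+R\,dz/z+(\mbox{holomorphic})$ near a point of a smooth divisor $z=0$.
Assume that $R$ is a constant diagonalizable matrix, and that no two of its
eigenvalues $r_i$ differ by a non-zero integer. Then there is a local
holomorphic frame $(e_i)$ such that $Re_i=r_ie_i$ along $z=0$ and the
sections $z^{-r_i}e_i$ are flat.\hfill$\square$
\end{Thm}

Call a real number $\gamma$ {\it admissible} if $0<m_p\gamma<1$ for all $p$.
Then $2\gamma<1$. By (\ref{eq:num}), every $\gamma\in(0,\gamma_0)$ is
admissible. For admissible $\gamma$ we apply Theorem \ref{thm:frame} in two
places.

Near a point of $H^\circ$ the residue is $\gamma(1-s_H)$. With
$\alpha=\alpha_H$, Lemma \ref{lem:xi} gives
\begin{equation}\label{eq:frameH}
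\xi=f_1e_1+\alpha(f_2e_2+f_3e_3),\qquad
\alpha^{-2\gamma}e_1,\ e_2,\ e_3\ \mbox{ flat},
\end{equation}
where the $f_i$ are holomorphic and $f_1$ is a unit.

Next blow up $V\setminus\{0\}$ along $X_p$, and take a point of the
exceptional divisor $\tau=0$ outside the strict transforms of the mirrors.
The residue is $m_p\gamma\pi_p$ by (\ref{eq:sum}), and $Q/\tau^{m_p}$ is a
unit. Lemma \ref{lem:xi} gives
\begin{equation}\label{eq:frameE}
\xi=\tau(f_1e_1+f_2e_2)+\tau^2f_3e_3,\qquad
\tau^{-m_p\gamma}e_1,\ \tau^{-m_p\gamma}e_2,\ e_3\ \mbox{ flat},
\end{equation}
where the $f_i$ are holomorphic and $f_1,f_2$ are not both divisible by
$\tau$.

Finally, let $\Br=\pi_1(V^\circ/W)$. The discriminant is an irreducible
hypersurface in $V/W\cong\C^3$. So $\Br$ is generated by finitely many
meridians, and all meridians are conjugate. The kernel $\pi_1(V^\circ)$ of
$\Br\to W$ is generated by squares of meridians. The connection descends to
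$V^\circ/W$, and its monodromy $\rho_\gamma:\Br\to\mathrm{GL}(V)$ is an
entire function of $\gamma$. The representation $\rho_0$ is the natural one
of $W$.

In (\ref{eq:frameH}), the fields $e_i$ are determined by the flatness
conditions and their values on $H$. Hence $s_H$ fixes $e_2,e_3$ and changes
the sign of $e_1$. For a meridian $\sigma$ and admissible $\gamma$, the
matrix $T=\rho_\gamma(\sigma)$ is therefore diagonalizable with eigenvalues
$-q,1,1$, where $q=e^{-2\pi\sqrt{-1}\gamma}$. By analytic continuation,
\begin{equation}\label{eq:hecke}
T^2=(1-q)T+q\qquad\mbox{for all }\gamma\in\C.
\end{equation}

\section{Construction of a nef divisor}\label{sec:nef}

We first produce a flat metric. The following lemma is an instance of the
usual rigidity argument for representations of Hecke algebras.

\begin{Lemma}\label{lem:form}
For every real $\gamma$, the representation $\rho_\gamma$ preserves a
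non-zero Hermitian form.
\end{Lemma}
\pf
Put $\rho^*_\gamma(b):=(\rho_{\bar\gamma}(b)^\dagger)^{-1}$, where $\dagger$
is the adjoint. This representation is entire in $\gamma$, satisfies
(\ref{eq:hecke}), and equals $\rho_0$ at $\gamma=0$. We claim that $\rho$ and
$\rho^*$ are conjugate over $\C[[\gamma]]$.

Suppose that a conjugate $\rho'$ of $\rho^*$ agrees with $\rho$ modulo
$\gamma^n$, where $n\geq1$. Write
\[
\rho'(b)\equiv(1+\gamma^nc(b))\rho(b)\pmod{\gamma^{n+1}}.
\]
Then $c$ is a $1$-cocycle of $\Br$ with values in the $W$-module
$\mathrm{End}(V)$. Since $\gamma$ divides $1-q$, equation (\ref{eq:hecke})
gives $c(\sigma^2)=0$ for every meridian $\sigma$. So $c$ vanishes on
$\pi_1(V^\circ)$ and descends to the finite group $W$, where it is a
coboundary. Conjugation by a matrix congruent to $1$ modulo $\gamma^n$ now
makes $\rho'$ agree with $\rho$ modulo $\gamma^{n+1}$. The claim follows by
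induction.

Consider the linear equations
\begin{equation}\label{eq:system}
S\rho_\gamma(b)=\rho^*_\gamma(b)S
\end{equation}
for a $3\times3$ matrix $S$, where $b$ runs over a finite set of generators.
They have a non-zero solution over $\C[[\gamma]]$. So their $9\times9$
minors, which are entire functions, vanish identically. Thus there is a
non-zero solution $S$ for every $\gamma$. For real $\gamma$ it is an
invariant sesquilinear form, and one of $S+S^\dagger$ and
$\sqrt{-1}(S-S^\dagger)$ is non-zero.
\epf

\begin{Lemma}\label{lem:irr}
Let $\gamma$ be admissible, and let $U$ be a non-zero proper invariant
subspace of $\rho_\gamma$. Then every covector annihilating $U$ extends to a
flat $W$-invariant polynomial $1$-form of degree $\gamma h$. In particular,
$\rho_\gamma$ is irreducible for $0\leq\gamma<\gamma_0$.
\end{Lemma}
\pf
For a meridian $\sigma$, the operator $\rho_\gamma(\sigma)-1$ has rank one.
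So $\sigma$ acts trivially on $U$ or on $V/U$. Since the meridians are
conjugate, all of $\Br$ acts trivially on $U$ or on $V/U$.

A vector or covector fixed by $\Br$ extends to a flat $W$-invariant vector
field or $1$-form on $V^\circ$. Being single-valued, it is near $H^\circ$ a
constant combination of the last two members of the frame in
(\ref{eq:frameH}), or of the dual frame. It is therefore holomorphic along
$H^\circ$, and on $V$ by Hartogs' theorem. By homogeneity it is polynomial.

A non-zero polynomial vector field cannot have degree $-\gamma h$. So $\Br$
acts trivially on $V/U$, which proves the first assertion. By Solomon's
theorem it forces $\gamma h\geq d_1-1$. Finally, $\rho_0$ is irreducible by
assumption.
\epf

\begin{Prop}\label{prop:metric}
For $0\leq\gamma<\gamma_0$, the representation $\rho_\gamma$ preserves a
positive definite Hermitian form.
\end{Prop}
\pf
By Lemmas \ref{lem:form} and \ref{lem:irr} and Schur's lemma, the Hermitian
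solutions of (\ref{eq:system}) form a real line, whose non-zero members are
non-degenerate. This line is the kernel of a continuous family of real linear
maps of constant rank, so it varies continuously with $\gamma$. It is spanned
by a definite form at $\gamma=0$, hence on the whole interval.
\epf

Let $Y\to\PP^2$ be the blow-up of $Z$, with exceptional curves $\E_p$. Denote
the strict transform of a mirror by $\widetilde H$, and put
$M=\sum_H\widetilde H$ and $Y^\circ=\PP(V^\circ)\subset Y$. Define
\begin{equation}\label{eq:delta}
\Delta_\gamma:=aL-\sum_{p\in Z}\nu_p\E_p,\qquad
a:=e-2\gamma h,\qquad \nu_p:=1-m_p\gamma.
\end{equation}
From (\ref{eq:num}) and (\ref{eq:line}) we get
\begin{equation}\label{eq:zar}
\Delta_\gamma\cdot\widetilde H=0,\qquad
\Delta_\gamma+\gamma M=\left(e-\tfrac12\gamma h\right)L-\sum_p\E_p.
\end{equation}
Intersecting the second identity with $\Delta_\gamma$ gives
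\begin{equation}\label{eq:square}
\begin{aligned}
\Delta_\gamma^2&=(e-2\gamma h)\left(e-\tfrac12\gamma h\right)-|Z|+\gamma Ne\\
&=(d_1-1-\gamma h)(d_2-1-\gamma h).
\end{aligned}
\end{equation}

The main step is the next lemma, which turns the contact orders of $\xi$ into
positivity of $\Delta_\gamma$. We normalize $dd^c$ so that $dd^c\log|f|$ is
the current of integration over the divisor of $f$.

\begin{Lemma}\label{lem:key}
Let $\gamma$ be admissible. Suppose that over $V^\circ$ the field $\xi$ lies
in a $\nabla^\gamma$-flat subbundle, possibly the whole bundle, which carries
a flat positive definite Hermitian metric. Put
\[
u:=\log\|\xi\|-2\gamma\log|Q|.
\]
Then $\Delta_\gamma$ is nef. Moreover $dd^cu$ descends to a semipositive form
on $Y^\circ$, and every irreducible curve $C\subset Y$ meeting $Y^\circ$
satisfies
\begin{equation}\label{eq:mass}
\Delta_\gamma\cdot C\geq\int_{C\cap Y^\circ}dd^cu.
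\end{equation}
\end{Lemma}
\pf
In a local flat orthonormal frame, $\|\xi\|^2$ is a sum of squared absolute
values of holomorphic functions without common zeros. So $u$ is smooth and
plurisubharmonic on $V^\circ$. Flat frames have degree $-\gamma h$, and
$e+\gamma h-2\gamma N=a$. Therefore
\[
u(tx)=u(x)+a\log|t|\qquad(t\in\C^*).
\]
On a small open set $O\subset Y$ choose a holomorphic lift
$\iota:O\to V\setminus\{0\}$ of the map to $\PP^2$, and equations $\tau_p$ of
the curves $\E_p$. On $O\cap Y^\circ$ put
\[
u_O:=u\circ\iota-\sum_p\nu_p\log|\tau_p|.
\]

We bound $u_O$ near the smooth points of the curve $Y\setminus Y^\circ$. Over
a simply connected set, a flat norm is comparable to the sum of the absolute
values of the coordinates in any flat frame. Finitely many such sets cover
the complement of a smooth divisor in a small polydisc. So (\ref{eq:frameH})
and $2\gamma<1$ give
\[
\|\xi\|=O(|\alpha|^{2\gamma}+|\alpha|)=O(|Q|^{2\gamma}),
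\]
while (\ref{eq:frameE}) and $m_p\gamma<1$ give
\[
\|\xi\|=O(|\tau|^{1+m_p\gamma}+|\tau|^2)=O(|Q|^{2\gamma}|\tau|^{\nu_p}).
\]
In both cases $u_O$ is locally bounded above.

A plurisubharmonic function extends across a divisor near which it is locally
bounded above, and it always extends across an isolated point of a surface
\cite{gr}. Hence $u_O$ extends to a plurisubharmonic function on $O$. On
overlaps,
\[
u_O-u_{O'}=a\log|\iota/\iota'|-\sum_p\nu_p\log|\tau_p/\tau'_p|.
\]
Thus the $u_O$ are local potentials of a closed positive current in the class
$\Delta_\gamma$.

If $C$ meets $Y^\circ$, these potentials pull back to subharmonic functions
on the normalization of $C$, finite outside a finite set. They define a
positive measure of total mass $\Delta_\gamma\cdot C$. This proves
(\ref{eq:mass}). The remaining curves satisfy
$\Delta_\gamma\cdot\widetilde H=0$ and $\Delta_\gamma\cdot\E_p=\nu_p>0$.
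\epf

\begin{Thm}\label{thm:nef}
The class $\Delta_\gamma$ is nef for $0\leq\gamma\leq\gamma_0$.
\end{Thm}
\pf
For $0<\gamma<\gamma_0$, apply Lemma \ref{lem:key} to the flat metric given
by Proposition \ref{prop:metric}. The nef cone is closed.
\epf

\noindent{\bf Proof of Theorem \ref{thm:main}.}\\
Put $w_\gamma=e-\gamma h/2$, so that $w_{\gamma_0}=(h-d_1+3)/2$. By
(\ref{eq:zar}), the class $w_{\gamma_0}L-\sum\E_p$ is the sum of a nef class
and an effective one. Adding $\varepsilon L$ with rational $\varepsilon>0$
gives a big class, which has an effective multiple. Hence
$\widehat\alpha(I)\leq w_{\gamma_0}$.

Conversely, let $I^{(n)}$ contain a non-zero form of degree $d$. Then
\[
dL-n\sum_p\E_p=(d-nw_\gamma)L+n(\Delta_\gamma+\gamma M)
\]
is effective. For $0<\gamma<\gamma_0$, Theorem \ref{thm:nef} gives
$(d-nw_\gamma)a+n\Delta_\gamma^2\geq0$. The two factors in (\ref{eq:square})
are positive and their sum is $a$. Therefore
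\[
d/n\geq w_\gamma-\Delta_\gamma^2/a\geq w_\gamma-(d_1-1-\gamma h).
\]
Letting $\gamma$ tend to $\gamma_0$ yields $d/n\geq w_{\gamma_0}$.

For $G_{24}$ we have $\gamma_0=3/14$, and $14\Delta_{\gamma_0}$ is the class
(\ref{eq:klein}).
\epf

\section{The limiting parameter for Klein's group}\label{sec:klein}

From now on $W=G_{24}$, $\gamma=3/14$ and $\Delta=\Delta_\gamma$. This value
of $\gamma$ is admissible, and $a=2$.

We use the following classical facts. We have $W=G\times\{\pm1\}$, where
$G\subset\mathrm{SL}(V)$ is simple of order $168$. The representation
$\mathrm{Sym}^2V^*$ is irreducible, and $P_1=0$ is Klein's smooth quartic.
The invariant polynomial vector fields are tangent to the mirrors. They have
a $\C[V]^W$-basis $E,\theta_9,\theta_{11}$, of degrees $1,9,11$, whose
determinant is a non-zero multiple of $Q$ \cite[Chapter 6, Appendix B]{ot}.

\begin{Lemma}\label{lem:U}
The bundle $U:=\ker dP_1$ over $V^\circ$ is flat, contains $\xi$, and carries
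a flat positive definite Hermitian metric. Its monodromy preserves no
non-empty finite set of lines in a fibre.
\end{Lemma}
\pf
The tensor $\nabla^\gamma dP_1$ is symmetric and invariant, and its
coefficients are quadratic polynomials. Since $\mathrm{Sym}^2V^*$ is
irreducible, it is a constant multiple of $\nabla dP_1$. The constant is zero
because $\nabla^\gamma_EdP_1=(3-14\gamma)dP_1=0$. So $U$ is flat, and the
monodromy is trivial on the quotient by $U$. Clearly $\xi P_1=0$.

For $\gamma'<\gamma$, choose a positive definite invariant form of trace one
for the dual of $\rho_{\gamma'}$. A limit as $\gamma'\to\gamma$ is a non-zero
semidefinite invariant form on $V^*$. Its kernel is a proper invariant
subspace. By Lemma \ref{lem:irr} and Solomon's theorem, the kernel is $0$ or
$\C\,dP_1$. In either case $U$ is unitary.

Near a triple point $p$ choose loops $t_1,t_2,t_3$ in $V^\circ$ around the
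three mirrors, whose product is a loop around the exceptional divisor. By
(\ref{eq:frameH}), each $t_i$ acts on $U$ with eigenvalues $1$ and a
primitive $7$th root of unity. By (\ref{eq:frameE}), their product acts on
$U$ as the scalar $e^{-2\pi\sqrt{-1}\cdot9/14}$, which has order $14$. Hence
the $t_i$ have no common eigenvector in $U$.

Suppose that they preserve a non-empty finite set of lines. They have order
$7$ in $\mathrm{PGL}_2(\C)$, so they fix each line if there are at most two.
If there are more, they generate a finite subgroup of $\mathrm{PGL}_2(\C)$.
By the classification of such subgroups, one generated by elements of order
$7$ is cyclic. In both cases there is a common eigenvector, a contradiction.
\epf

In a local flat orthonormal frame $\eta_1,\eta_2$ of $U$, write
\[
Q^{-3/7}\xi=g_1\eta_1+g_2\eta_2,\qquad \phi:=g_2/g_1.
\]
The $g_i$ are homogeneous of degree $2$ and have no common zeros. They are
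multivalued sections of $\mathcal O(2)$ on $Y^\circ$, with monodromy in
$\mathrm U(2)$. We have $e^{2u}=|g_1|^2+|g_2|^2$, so $dd^cu$ is the pull-back
of the Fubini--Study form by the multivalued map $\phi$ to $\PP^1$.

Near $H^\circ$ we take for $\eta_1,\eta_2$ eigenvectors of the local
monodromy. Then (\ref{eq:frameH}) gives
\begin{equation}\label{eq:AB}
g_1=A,\qquad g_2=\alpha^{4/7}B,
\end{equation}
where $A$ is a holomorphic unit of degree $2$ and $B$ is holomorphic of
degree $10/7$. Both are determined up to constant factors.

\begin{Lemma}\label{lem:psi}
{\normalfont(1)} There is an invariant polynomial vector field $\psi$ of
degree $11$ with $\psi g_1=\psi g_2=0$. On $V^\circ$ the map $\phi$ is a
submersion, and $E,\psi$ span the kernel of its differential.

\noindent{\normalfont(2)} The function $B$ has a simple zero at some point of
$\PP(H^\circ)$.
\end{Lemma}
\pf
Let $\vol$ be the constant volume form, and define the area form $\mu$ on
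$\ker dP_1$ by $dP_1\wedge\mu=\vol$. It is holomorphic and non-degenerate over
$V\setminus\{0\}$, since the quartic is smooth. The trace of the connection
form is $\frac37dQ/Q$, so $Q^{3/7}\mu$ is flat. Writing $\doteq$ for equality
up to a non-zero constant, we obtain
\[
\begin{aligned}
\omega&:=\mu(\xi,\nabla^\gamma\xi)\doteq Q^{3/7}(g_1dg_2-g_2dg_1),\\
\Omega&:=d\omega-\tfrac37\,\tfrac{dQ}{Q}\wedge\omega
\doteq Q^{3/7}dg_1\wedge dg_2.
\end{aligned}
\]
These forms are single-valued and $G$-invariant. By (\ref{eq:AB}) they are
holomorphic along $H^\circ$, where
\begin{equation}\label{eq:omega}
\omega=(\mbox{unit})\cdot
\left(\tfrac47AB\,d\alpha+\alpha(A\,dB-B\,dA)\right).
\end{equation}
So they are polynomial, of degrees $12$ and $11$. Define $\psi$ by
$\vol(\psi,\cdot,\cdot)=\Omega$. It annihilates $g_1$ and $g_2$. It is
$G$-invariant of odd degree, hence $W$-invariant. Euler's formula gives
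$\omega\doteq\vol(\psi,E,\cdot)$.

We compute the linear part of $\omega$ on the slice $x+X_p^\perp$, where
$0\neq x\in X_p$. The covector $dP_1(x)$ is $W_p$-invariant, so its kernel is
$X_p^\perp$. Write $[\ ,\ ]$ for $\mu$ at $x$. By Lemma \ref{lem:xi} and
(\ref{eq:sum}), the linear part at $x+v$, evaluated on
$\delta\in X_p^\perp$, is
\[
\begin{aligned}
&\Big[Jv,\ J\delta+\gamma\sum_{H\supset X_p}
\frac{\alpha_H(\delta)}{\alpha_H(v)}(1-s_H)Jv\Big]\\
&\qquad=\det J\cdot\Big([v,\delta]-\gamma\sum_{H\supset X_p}
[v,(1-s_H)\delta]\Big)=\det J\cdot\nu_p\,[v,\delta].
\end{aligned}
\]
Here we used $(1-s_H)J=J(1+s_H)$ and
$\alpha_H(\delta)(1-s_H)v=\alpha_H(v)(1-s_H)\delta$. The constant
$\det J\cdot\nu_p$ is non-zero.

In particular $\omega\neq0$, so $\psi$ is not a multiple of $E$. There is no
invariant of degree $2$. Hence $\psi$ is a non-zero multiple of $\theta_{11}$
modulo $E$, and
\begin{equation}\label{eq:saito}
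\omega(\theta_9)\doteq Q.
\end{equation}
So $\omega$ has no zeros on $V^\circ$, which proves (1).

At the points of $H$ we have $\omega=b\,d\alpha$, where $b$ is a binary form
of degree $12$. By the computation above, $b$ has simple zeros at the $8$
points of $Z$ on $H$. It therefore has a further zero in $\PP(H^\circ)$, and
$B$ vanishes there by (\ref{eq:omega}). At that point (\ref{eq:omega}) and
(\ref{eq:saito}) give $\theta_9B\neq0$. Since $\theta_9$ is tangent to $H$,
the zero is simple.
\epf

\noindent{\bf Proof of Theorem \ref{thm:strict}.}\\
Suppose that $k\Delta$ is effective, where $k$ is a positive multiple of
$14$. Its divisor is given by a form $F$ of degree $2k$. Replacing $F$ by the
product of its $G$-translates, and changing $k$ accordingly, we may assume
that $F$ is $W$-invariant. We shall show that $F$ is a binary form in
$g_1,g_2$.

\smallskip
{\it Step 1: $\psi F=0$.}
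Since $\Delta$ is nef and $\Delta^2=0$, every component $C$ of the divisor
satisfies $\Delta\cdot C=0$. So no $\E_p$ is a component, and $F$ has
multiplicity exactly $k\nu_p$ at $p$. If $C$ is not a mirror, then
(\ref{eq:mass}) shows that $\phi$ is locally constant on $C\cap Y^\circ$, so
$\psi$ is tangent to the cone over $C$. It is also tangent to the mirrors.
Hence $\lambda:=\psi F/F$ is an invariant polynomial of degree $10$.

Fix $p\in Z$. By (\ref{eq:frameE}), one of the $g_i$, say $g_1$, is
$\tau^{\nu_p}$ times a unit near a general point of the exceptional divisor.
So $f=F/g_1^k$ is a holomorphic unit near a general point of $\E_p\subset Y$,
and $\lambda=\psi f/f$. In the affine chart $x+X_p^\perp$ of $\PP^2$, the
field $\psi$ induces a $W_p$-invariant vector field. This field vanishes at
$p$ and has scalar linear part by Schur's lemma. Its lift to $Y$ therefore
vanishes along $\E_p$. Thus $\lambda$ vanishes on $X_p$.

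At a point of $X_p$, the covector $d\lambda$ is $W_p$-invariant and
annihilates $X_p$, so it is zero. Hence $\lambda$ has at least $16$ zeros,
counted with multiplicity, on each line of the arrangement. It is then
divisible by $Q$, which has degree $21$. So $\lambda=0$.

\smallskip
{\it Step 2: near every point of $\PP^2\setminus Z$ we have
$F=\Phi(g_1,g_2)$, where $\Phi$ is a local holomorphic section of
$\mathcal O_{\PP^1}(k)$.}
On $Y^\circ$ this follows from Step 1 and Lemma \ref{lem:psi}\,(1), since $E$
and $\psi$ annihilate $F/g_i^k$. Near $\PP(H^\circ)$ we use (\ref{eq:AB}). It
suffices to show that the holomorphic function $f=F/A^k$ is a power series in
$\phi^7$. We know that $df\wedge d\phi=0$.

First take a zero of $B$ on $\PP(H^\circ)$. Such a zero exists, and the end
of the proof of Lemma \ref{lem:psi} shows that each one is simple. So
$y_1=\alpha A^{-1/2}$ and $y_2=BA^{-5/7}$ are local coordinates on $\PP^2$,
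and $\phi^7=y_1^4y_2^7$. The function $f$ is annihilated by
$7y_1\partial/\partial y_1-4y_2\partial/\partial y_2$. Hence it is a power
series in $y_1^4y_2^7$.

At any other point of $\PP(H^\circ)$, a branch of $z=\alpha(B/A)^{7/4}$ is
part of a coordinate system, and $z^4=\phi^7$. So $f$ is a power series in
$z$. The condition that only powers of $z^4$ occur does not depend on the
branches chosen. It is locally constant on the connected set
$\PP(H^\circ)\setminus\{B=0\}$, and it holds near a zero of $B$. Hence it
holds everywhere.

\smallskip
{\it Step 3: $\Phi$ extends to $\PP^1$.}
Let $\Lambda\subset\PP^2$ be a general line. Let
$\widetilde\Lambda\to\Lambda$ be the simply connected covering branched with
order $7$ over the $21$ points on the mirrors. By (\ref{eq:AB}), the $g_i$
become single-valued on $\widetilde\Lambda$, and
$\phi:\widetilde\Lambda\to\PP^1$ is a non-constant holomorphic map. The deck
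group has compact quotient and acts on $(g_1,g_2)$ by unitary matrices.

Step 2 attaches to each $y\in\widetilde\Lambda$ a germ $\Phi_y$ at $\phi(y)$.
Since $\phi$ is open, $\Phi_y$ extends to a disc around $\phi(y)$ in such a
way that every germ of the extension is again of the form $\Phi_{y'}$. The
Fubini--Study radius of this disc can be chosen locally uniformly in $y$. The
deck group acts by isometries of $\PP^1$ and has compact quotient, so one
radius works for all $y$. Therefore $\Phi_y$ can be continued along every
path in $\PP^1$. By the monodromy theorem it is the germ of a non-zero binary
form $\Phi$ of degree $k$.

The identity $F=\Phi(g_1,g_2)$ holds on an open subset of $V^\circ$, and so
for all branches of $(g_1,g_2)$. Since $dg_1\wedge dg_2\neq0$, the form
$\Phi$ is invariant under the monodromy. Its zeros form a non-empty finite
invariant subset of $\PP^1$. This contradicts Lemma \ref{lem:U}.
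\epf

\section{Some consequences}\label{sec:cons}

Let $I$ be the ideal of the $49$ singular points of the Klein arrangement.

\begin{Cor}\label{cor:strict}
For $n\geq1$, every non-zero form in $I^{(n)}$ has degree greater than
$13n/2$. The symbolic Rees algebra $\bigoplus_{n\geq0}I^{(n)}$ is not
Noetherian.
\end{Cor}
\pf
By Theorem \ref{thm:main}, it remains to exclude the degree $13n/2$. Taking a
power of the form, we may assume that $14$ divides $n$. By (\ref{eq:zar}),
the class $n\Delta+jM$ with $j=3n/14$ would then be effective. The curves
$\widetilde H$ are disjoint, have self-intersection $-7$, and are orthogonal
to $\Delta$. So for $j>0$ they all lie in every effective divisor of class
$n\Delta+jM$. Removing $M$ repeatedly shows that $n\Delta$ is effective,
contrary to Theorem \ref{thm:strict}.

If the algebra were Noetherian, it would be generated over $\C[V]$ by
finitely many forms $F_i\in I^{(n_i)}$ with $n_i\geq1$. The infimum
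(\ref{eq:wald}) would then be attained by one of them.
\epf

The asymptotic resurgence $\widehat\rho(I)$ is the supremum of the ratios
$n/r$ such that $I^{(nt)}\not\subset I^{rt}$ for all large $t$. By
\cite[Theorem 1.2]{ghv}, the ideal of a finite reduced set of points
generated in a single degree $d$ satisfies $\widehat\rho=d/\widehat\alpha$.
Our ideal is generated by three forms of degree $8$ \cite{bdh}. The bounds
$16/13\leq\widehat\rho(I)\leq816/661$ of \cite{bdh} can therefore be replaced
by an equality.

\begin{Cor}
$\widehat\rho(I)=16/13$.\hfill$\square$
\end{Cor}

\end{document}
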